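\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Optimum guaranteed confidence in the estimation of a probability:
exact conditions and arbitrary stopping rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A probability $p$ is to be estimated from Bernoulli trials so that $P[p/\mu_2\le\hat p\le p\mu_1]$ is as large as possible in the worst case over $p$. For sampling until the $r$th success, Mendo and Hernando found an upper bound $c^*$ on this guaranteed confidence, and a non-randomized estimator that attains it if $M=\mu_1\mu_2$ is large enough. Here their estimator is proved to attain $c^*$ if and only if $M\log M/(M-1)\ge1+1/r$, for every $r\ge1$. The bound $c^*$ is extended to all sequential procedures with average sample size at most $r/p$, and the minimax cost of any prescribed confidence is determined exactly. Lastly, for large $r$, the threshold $r\log M\approx2$ is shown to be the best possible for non-randomized estimators, and the loss below it is computed.
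\end{abstract}

\section{Introduction}\label{s:intro}

Inverse binomial sampling \citep{Haldane} observes independent trials with success probability $p$ and stops at the $r$th success. The number of trials, $N$, has mean $r/p$. For $\mu_1,\mu_2>1$, the \emph{confidence} of an estimator $\hat p$ is
\[
c(p)=P[p/\mu_2\le\hat p\le p\mu_1],
\]
and a level $c_0$ is \emph{globally guaranteed} if $c(p)\ge c_0$ for all $p\in(0,1)$. Let $\gamma(s,\cdot)$ be the distribution function of the gamma law with shape $s$ and unit scale, and put
\begin{equation}\label{e:ab}
M=\mu_1\mu_2,\qquad a=\frac{r\log M}{M-1},\qquad b=Ma,\qquad c^*=\gamma(r,b)-\gamma(r,a).
\end{equation}

Assuming $r\ge3$, \citet{MH} proved that no estimator based on inverse binomial sampling guarantees more than $c^*$. Their Theorem~3 states that
\begin{equation}\label{e:est}
\hat p=\frac{\Omega^*}{N+1},\qquad \Omega^*=\mu_1a,
\end{equation}
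globally guarantees $c^*$ provided that
\begin{equation}\label{e:old}
a\le r-\sqrt r\quad(r=3,4),\qquad b\ge r+\sqrt r+1\quad(r\ge5).
\end{equation}
They left open the exact range of validity of this guarantee. \citet{Mendo} carried the analysis over to other loss functions, with the same restrictions on the relative interval.

If the estimator may use additional randomness, no restriction is needed. \citet{Huber17} observed that if $G$ is a sum of $N$ independent unit exponential variables, then $pG$ has distribution function $\gamma(r,\cdot)$ for every $p$. His estimator is $(r-1)/G$; rescaled versions are studied by \citet{FHR}, and the corresponding scheme for a Poisson process goes back to \citet{GRS}. In particular,
\begin{equation}\label{e:gbas}
\hat p=\Omega^*/G
\end{equation}
has confidence exactly $c^*$. This leaves open whether a different stopping rule could do better. Lower bounds on the average sample size of arbitrary procedures were given by \citet{DKLR} and improved by \citet{Huber17}, whose upper and lower bounds differ asymptotically by a factor of $10$. A later two-stage method \citep{Huber22} does save observations when $p$ is away from $0$.

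This paper has three aims:
\begin{itemize}
\item to find the largest confidence that any sequential procedure can guarantee with average sample size at most $\rho/p$, for given $\rho$;
\item to replace \eqref{e:old} by a necessary and sufficient condition, which turns out to be $b\ge r+1$;
\item to determine, for large $r$, what other non-randomized estimators can achieve when that condition fails.
\end{itemize}
Section~\ref{s:seq} deals with the first, and Section~\ref{s:nr} with the other two. Section~\ref{s:disc} relates the results to earlier ones. The proofs are collected in Section~\ref{s:proofs}.

\section{Asymptotic analysis for arbitrary stopping rules}\label{s:seq}

Throughout the paper $r$ is any positive integer. A \emph{sequential procedure} consists of an almost surely finite stopping time $T\ge0$ and an estimator $\hat p$ computed from the first $T$ trials. Both may depend on auxiliary random variables that are independent of the trials and whose law does not involve $p$.

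For fixed $M$ and real $s>0$, define
\begin{equation}\label{e:cs}
c^*_s=\max_{x>0}\,[\gamma(s,Mx)-\gamma(s,x)],
\end{equation}
and let $c^*_0=0$. Differentiation locates the maximum at $x=s\log M/(M-1)$, so that $c^*_r=c^*$. A general procedure stops after a random number of successes. The next result is the reason why nothing is gained by letting that number fluctuate.

\begin{proposition}\label{p:concave}
The function $s\mapsto c^*_s$ is continuous, strictly concave and strictly increasing on $[0,\infty)$, and it tends to $1$ as $s\to\infty$.
\end{proposition}

Let $C:[0,\infty)\to[0,1)$ be the piecewise linear function that interpolates the values $C(j)=c^*_j$, $j=0,1,2,\ldots$ By Proposition~\ref{p:concave}, $C$ is a concave increasing bijection.

\begin{theorem}\label{t:seq}
Let $M>1$ and $\rho>0$. Every sequential procedure with $\limsup_{p\to0}p\,\E[T]\le\rho$ satisfies
\[
\liminf_{p\to0}c(p)\le C(\rho).
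\]
Moreover, there is a procedure with $\E[T]=\rho/p$ and $c(p)=C(\rho)$ for all $p\in(0,1)$.
\end{theorem}

The particular case $T=N$, $\rho=r$ gives Theorem~1 of \citet{MH}. The procedure that attains the bound is \eqref{e:gbas}, with $r$ drawn from the two integers adjacent to $\rho$ if $\rho$ is not an integer. Inverting $C$ gives the exact cost of a prescribed confidence.

\begin{corollary}\label{c:cost}
Among all sequential procedures that globally guarantee $c_0\in(0,1)$, the minimum of $\sup_p p\,\E[T]$ is $C^{-1}(c_0)$.
\end{corollary}

\section{The exact range of the optimum non-randomized estimator}\label{s:nr}

This section returns to inverse binomial sampling. As in \citet{MH}, a \emph{non-randomized estimator} is one of the form $g(N)$. Bounding the two error probabilities separately already improves their Proposition~3, in which the thresholds are $r-\sqrt r$ and $r+\sqrt r+1$.

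\begin{proposition}\label{p:tails}
If $0<\Omega/\mu_1\le r$ and $\Omega\mu_2\ge r+3$, the estimator $\Omega/(N+1)$ satisfies $c(p)>\gamma(r,\Omega\mu_2)-\gamma(r,\Omega/\mu_1)$ for all $p\in(0,1)$.
\end{proposition}

For narrower intervals the probability of underestimation may exceed its limit as $p\to0$, and the excess has to be offset by the other tail. When $\Omega=\Omega^*$ this compensation takes place down to the point where a trivial obstruction appears.

\begin{theorem}\label{t:main}
Let $r\ge1$ and $\mu_1,\mu_2>1$. The estimator \eqref{e:est} globally guarantees $c^*$ if and only if $b\ge r+1$, that is,
\begin{equation}\label{e:cond}
\frac{M\log M}{M-1}\ge\frac{r+1}{r}.
\end{equation}
If \eqref{e:cond} holds, then $c(p)>c^*$ for all $p\in(0,1)$. Otherwise $c(p)=0$ for $b/(r+1)<p<1$.
\end{theorem}

\begin{corollary}\label{c:main}
Under \eqref{e:cond}, the estimator \eqref{e:est} maximizes the globally guaranteed confidence among all sequential procedures with $\E[T]\le r/p$ for all $p$. Each of the following implies \eqref{e:cond}: \textup{(i)} $r\log M\ge2$; \textup{(ii)} $c^*\ge0.74$; \textup{(iii)} $r\ge3$ and $c^*\ge0.45$.
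\end{corollary}

One might hope to remove \eqref{e:cond} altogether by a better choice of $g$. This is not possible. Let
\[
c^{\mathrm{nr}}=\sup_g\inf_{p\in(0,1)}c(p),
\]
where $g$ ranges over all real functions on $\{r,r+1,\ldots\}$, and for $\ell\ge0$ define
\begin{equation}\label{e:kappa}
\kappa(\ell)=\inf_{j\in\mathbb Z,\ j>\ell}\frac{j-1}{\sqrt{j(j-\ell)}}.
\end{equation}
Since $(j-1)^2-j(j-\ell)=1-j(2-\ell)$, it is seen that $\kappa(\ell)=1$ for $\ell\ge2$ and $0<\kappa(\ell)<1$ for $1\le\ell<2$. For $\ell<1$ the term $j=1$ gives $\kappa(\ell)=0$.

\begin{theorem}\label{t:nr}
For fixed $r$, $c^{\mathrm{nr}}/c^*\to0$ as $M\to1$. If $r\to\infty$ and $r\log M\to\ell\in[0,\infty)$, then $\limsup c^{\mathrm{nr}}/c^*\le\kappa(\ell)$, and
\[
\lim c^{\mathrm{nr}}/c^*=\kappa(\ell)\qquad\text{for }\ell\ne1.
\]
In particular, given $\varepsilon>0$, for all sufficiently large $r$ no non-randomized estimator globally guarantees $c^*$ if $r\log M\le2-\varepsilon$.
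\end{theorem}

Thus the constant $2$ in Corollary~\ref{c:main}(i) cannot be lowered, whatever non-randomized estimator is used.

\section{Discussion}\label{s:disc}

For large $r$, the smallest value of $\log M$ allowed by \eqref{e:old} is asymptotic to $2/\sqrt r$, and the corresponding $c^*$ tends to $0.68$, approximately. Under \eqref{e:cond} the smallest $\log M$ is asymptotic to $2/r$, and the corresponding $c^*$ tends to $0$. For $r=3$, $10$ and $100$, the least admissible $M$ drops from about $4.62$, $2.10$ and $1.24$ to about $1.83$, $1.21$ and $1.02$, respectively. The cases $r=1,2$ are now also covered.

The requirement $P[|\hat p/p-1|>\varepsilon]\le\delta$ corresponds to $M=(1+\varepsilon)/(1-\varepsilon)$ and $c_0=1-\delta$. By the central limit theorem, $\varepsilon^2C^{-1}(1-\delta)$ tends, as $\varepsilon\to0$, to the square of the upper $\delta/2$ quantile of the standard normal law. This square is asymptotic to $2\log(1/\delta)$ as $\delta\to0$. Corollary~\ref{c:cost} therefore confirms the constant $2$ that \citet{Huber17} expected to be optimal, and it also gives the exact cost for every $\varepsilon$ and $\delta$. For $c_0\ge0.74$ and any $M$, the estimator \eqref{e:est} with $r=\lceil C^{-1}(c_0)\rceil$ guarantees $c_0$ and comes within one success of this cost.

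Theorem~\ref{t:seq} is akin to the classical results of \citet{Blyth}, \citet{DKW} and \citet{Kiefer}, in which a minimax sequential procedure reduces to one with fixed sample size or observation time. Here it is the number of successes that is fixed. The proof uses the standard method of limits of Bayes procedures, together with Proposition~\ref{p:concave}.

The gap between randomized and non-randomized estimators in Theorem~\ref{t:nr} is due to the non-convexity of the loss. For $r\ge2$ one has $\E[1/G\mid N]=1/(N-1)$. Hence, by Jensen's inequality, for any convex loss function of $\hat p/p$ the risk of $\Omega/(N-1)$ is at most that of $\Omega/G$, which does not depend on $p$. For normalized absolute error, this proves the global guarantee conjectured by \citet[Section~4.2]{Mendo}.

Theorem~\ref{t:nr} is asymptotic. The exact value of $c^{\mathrm{nr}}$ for a given pair $(r,M)$ that violates \eqref{e:cond} is not determined here.

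\section{Proofs}\label{s:proofs}

Let $f(n,p)=P[N=n]$ and $F(n,p)=P[N\le n]$. Both vanish for $n<r$. For $n\ge r$, $F(n,p)$ is the probability of at least $r$ successes in $n$ trials, and
\begin{equation}\label{e:f}
f(n,p)=\binom{n-1}{r-1}p^r(1-p)^{n-r},\qquad \frac{\partial F(n,p)}{\partial p}=\frac{nf(n,p)}{p}.
\end{equation}
Define also
\[
\phi(x)=\frac{x^{r-1}e^{-x}}{(r-1)!},\qquad Q(k,x)=\frac{x^ke^{-x}}{k!},\qquad Q_k=Q(k,k),\qquad \tau_k=\frac{Q_k}{Q_{k+1}}.
\]
The function $Q(k,\cdot)$ increases up to $k$ and decreases afterwards, and $Q(k-1,k)=Q_k$. Direct substitution gives
\begin{equation}\label{e:fQ}
f\Bigl(n,\frac xn\Bigr)=x\phi(x)\frac{Q(n-r,n-x)}{nQ_n},\qquad
f\Bigl(n,\frac x{n+1}\Bigr)=x\phi(x)\frac{Q(n-r,n+1-x)}{nQ_{n+1}}.
\end{equation}
With $a$ and $b$ as in \eqref{e:ab}, put
\begin{equation}\label{e:alpha}
\alpha=r-a,\qquad\beta=b-r,\qquad L=\alpha+\beta=r\log M,\qquad\Phi=a\phi(a)=b\phi(b).
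\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:concave}]
Let $J(t)=t-1-\log t$ and $K(s)=\Gamma(s)e^ss^{-s}$. A gamma variable $Y$ with shape $s$ and mean $1$ has density $e^{-sJ(t)}/(tK(s))$. The convex function $J$ takes the same value $w>0$ at $\log M/(M-1)$ and at $M\log M/(M-1)$. Therefore $c^*_s=P[W\le w]$, where $W=J(Y)\ge0$ and $w$ does not depend on $s$. Let $m$ and $\sigma^2$ be the mean and variance of $W$. Differentiation in this exponential family gives $m=-K'/K$, $\sigma^2=-\mathrm dm/\mathrm ds$ and
\begin{equation}\label{e:second}
\frac{\mathrm d^2c^*_s}{\mathrm ds^2}=\E\bigl[\bigl((W-m)^2-\sigma^2\bigr)1_{\{W\le w\}}\bigr].
\end{equation}
By Binet's formula for the digamma function,
\[
m=\log s-\frac{\Gamma'(s)}{\Gamma(s)}=\int_0^\infty e^{-st}h(t)\dd t,\qquad h(t)=\frac1{1-e^{-t}}-\frac1t.
\]
Thus $\sigma^2$ and $m^2$ are the Laplace transforms of $th(t)$ and of the convolution $h*h$, respectively. Since $h'(t)=t^{-2}-(2\sinh(t/2))^{-2}>0$, the function $h$ increases from $1/2$ to $1$. Hence $(h*h)(t)\le th(t)^2<th(t)$, and so $m<\sigma$.

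It follows that $(W-m)^2-\sigma^2$ is negative for $0\le W<m+\sigma$ and positive for $W>m+\sigma$. As its mean is zero, \eqref{e:second} is negative. Continuity at $0$ follows from $c^*_s\le\log M/K(s)$, and the limit at infinity from $Y\to1$ in probability. Finally, a non-negative strictly concave function on $[0,\infty)$ is strictly increasing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:seq}]
Take $\rho'>\rho$ and $0<c_0<\liminf_{p\to0}c(p)$; if there is no such $c_0$, the bound is trivial. Let $S$ be the number of successes up to time $T$. By Wald's identity, there is $p_0>0$ such that $\E[S]=p\,\E[T]\le\rho'$ and $c(p)\ge c_0$ for $p\le p_0$. By Proposition~\ref{p:concave} there is an affine function $\Lambda\ge C$, with positive slope, such that $\Lambda(\rho')=C(\rho')$. Choose an integer $j_0$ with $\Lambda(j_0)\ge1$.

Given $\eta>0$, choose $\varepsilon>0$ such that $c^*_{j+\varepsilon}<c^*_j+\eta$ for all integers $0\le j<j_0$. If $V$ is beta distributed with parameters $(s,v)$, the distribution function of $vV$ tends uniformly to $\gamma(s,\cdot)$ as $v\to\infty$. By \eqref{e:cs}, $v_0$ can therefore be chosen so large that, for $j<j_0$ and $v\ge v_0$, the beta law with parameters $(j+\varepsilon,v)$ gives mass at most $c^*_j+\eta$ to every interval $[x,Mx]$. Increasing $v_0$, it may also be assumed that the beta law with parameters $(\varepsilon,v_0)$ gives mass at most $\eta$ to $(p_0,1)$.

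Use this last law as a prior for $p$. Given the auxiliary variables and the trials up to time $T$, the posterior is beta with parameters $(S+\varepsilon,T-S+v_0)$. The posterior probability of $[\hat p/\mu_1,\hat p\mu_2]$ is thus at most $\min\{1,\Lambda(S)\}+\eta$, both for $S<j_0$ and for $S\ge j_0$. Conditionally on $p$, the mean of $\min\{1,\Lambda(S)\}$ is at most $\Lambda(\rho')$ if $p\le p_0$, and at most $1$ otherwise. Computing the overall coverage probability in the two orders gives
\[
(1-\eta)c_0\le C(\rho')+2\eta.
\]
The bound follows on letting $\eta\to0$, $\rho'\to\rho$ and $c_0\to\liminf_{p\to0}c(p)$.

To attain it, draw $r\in\{\lfloor\rho\rfloor,\lfloor\rho\rfloor+1\}$ with mean $\rho$. If $r=0$, stop at once and put $\hat p=0$. Otherwise use \eqref{e:gbas}. A geometric sum of unit exponential variables is exponential with rate $p$, so the conditional confidence is $c^*_r$. Averaging over $r$ gives $\E[T]=\rho/p$ and $c(p)=C(\rho)$.
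\end{proof}

\begin{lemma}\label{l:Q}
For $k\ge1$, the sequence $(\tau_k)$ decreases, $(kQ_k)$ increases, and
\begin{equation}\label{e:tau}
\exp\Bigl(\frac1{2k+2}\Bigr)<\frac{2k+2}{2k+1}<\tau_k<\sqrt{\frac{k+1}k}.
\end{equation}
In addition, for $s\ge0$ and $0\le t<k$,
\begin{equation}\label{e:Q}
Q(k,k+s)\ge Q_k\exp\Bigl(-\frac{s^2}{2k+s}\Bigr),\qquad Q(k,k-t)\le Q_k\exp\Bigl(-\frac{t^2}{2k-t}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
With $u=1/(k+1)$, one has $\log\tau_k=1+k\log(1-u)=\sum_{i\ge1}u^i/(i(i+1))$. This decreases with $k$. Since $2\le i+1\le2^i$, it lies strictly between $-\log(1-u/2)$ and $-\frac12\log(1-u)$. This gives \eqref{e:tau} and the monotonicity of $kQ_k$. Both parts of \eqref{e:Q} follow from $\log x\ge2(x-1)/(x+1)$ for $x\ge1$.
\end{proof}

\begin{lemma}\label{l:ab}
The quantities in \eqref{e:alpha} satisfy $0<\alpha<\beta$, $2\beta<(M-1)r$ and $3\beta<(M+2)\alpha$.
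\end{lemma}

\begin{proof}
The claims are respectively equivalent to
\[
\frac{2(M-1)}{M+1}<\log M<M-1,\qquad \log M<\frac{M^2-1}{2M},\qquad \log M<\frac{(M-1)(M+5)}{4M+2}.
\]
These are standard bounds, checked by differentiation. In the last one, for instance, the difference of the two sides vanishes at $M=1$ and has derivative $(M-1)^3/(M(2M+1)^2)$.
\end{proof}

Part (i) of the next lemma is due to \citet{AS}. The other parts are variants, obtained by their device of comparing consecutive values of $n$; see also \citet{JS}.

\begin{lemma}\label{l:one}
Let $n\ge r$ and $0<p<1$.
\begin{enumerate}
\item[\textup{(i)}] If $np\le r-1$, then $F(n,p)<\gamma(r,np)$.
\item[\textup{(ii)}] If $(n+1)p\ge r+1$, then $F(n,p)>\gamma(r,(n+1)p)$.
\item[\textup{(iii)}] If $(n+2)p\ge r+3$, then $F(n,p)>\gamma(r,(n+2)p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=0,1,2$ in the respective cases, and put $x=(n+d)p$ and $p'=x/(n+1+d)$. For fixed $x$, the Poisson limit theorem gives $F(n,x/(n+d))\to\gamma(r,x)$ as $n\to\infty$. The hypotheses involve only $x$. It is therefore enough to show that $F(n,p)-F(n+1,p')$ is negative in case (i) and positive in the other two. Writing $w(t)=f(n+1,t)$, \eqref{e:f} gives
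\begin{equation}\label{e:step}
F(n,p)-F(n+1,p')=(n+1)\int_{p'}^p\frac{w(t)}t\dd t-w(p).
\end{equation}
For $\theta\ge-1$, the function $t^\theta w(t)$ increases up to $(r+\theta)/(n+1+\theta)$ and then decreases.

In case (i), $w(t)/t$ increases on $[p',p]$. The integral is then less than $(p-p')w(p)/p=w(p)/(n+1)$, as required.

If $\theta>0$ and $t^\theta w(t)$ decreases on $[p',p]$, the integral exceeds $w(p)((p/p')^\theta-1)/\theta$. In case (ii) this applies with $\theta=1$, and $p/p'-1=1/(n+1)$. In case (iii) it applies with $\theta=3+2/(n+1)$, because
\[
1-p'\le\frac{n-r}{n+3}\le\frac{(n+1-r)(n+1)}{(n+2)(n+3)}=1-\frac{r+\theta}{n+1+\theta}.
\]
Here $p/p'=1+1/(n+2)$, and Taylor's formula yields
\[
\frac{(p/p')^\theta-1}{\theta}\ge\frac1{n+2}+\frac{\theta-1}{2(n+2)^2}=\frac1{n+1}.
\]
Thus \eqref{e:step} is positive in both cases.
\end{proof}

The following lemma measures how much is gained in the lower tail of $N$.

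\begin{lemma}\label{l:gain}
For $n>r$ and $0<x\le r$,
\begin{equation}\label{e:gain}
\gamma(r,x)-F\Bigl(n-1,\frac xn\Bigr)\ge\min\Bigl\{r-x,\frac{r-x+1}2\Bigr\}f\Bigl(n,\frac xn\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $k=n-r+1\le n$ and
\[
\psi(x)=f(n,x/n),\qquad D(x)=\gamma(r,x)-F(n,x/n),\qquad R(x)=Q(k-1,n-x)/Q_n.
\]
The left-hand side of \eqref{e:gain} is $D(x)+\psi(x)$. Clearly $D(0)=0$, and $D(r-1)\ge0$ by Lemma~\ref{l:one}(i). From \eqref{e:f} and \eqref{e:fQ},
\begin{equation}\label{e:der}
\psi=\frac{x\phi R}n,\qquad D'=\phi\,(1-R),\qquad \frac{R'}R=\frac{r-x}{n-x},\qquad \frac{\psi'}\psi=\frac{n(r-x)}{x(n-x)}.
\end{equation}

Consider first $r-1\le x\le r$. By Lemma~\ref{l:Q},
\[
\Bigl(1-\frac xn\Bigr)R(x)=\frac{kQ(k,n-x)}{nQ_n}\le\frac{kQ_k}{nQ_n}\le1,
\]
which means that $D'\ge-\psi$. Since $\psi$ increases on $[0,r]$, integration from $r-1$ gives $D(x)\ge-(x-r+1)\psi(x)$. This proves \eqref{e:gain} in this range.

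For $x<r-1$ it must be shown that $Z(x)=D(x)-(r-1-x)\psi(x)/2$ is non-negative. By \eqref{e:der}, $Z'=\phi\,(1-H)$, where
\begin{align*}
H(x)&=R(x)\Bigl[1-\frac x{2n}+\frac{(r-x)(r-1-x)}{2(n-x)}\Bigr],\\
H'(x)&=R(x)\,\frac{r-1-x}{2(n-x)^2}\Bigl[\frac{(n-x)^2}n+(r-x)^2-(n-r)\Bigr].
\end{align*}
The last bracket decreases on $[0,r-1]$. Hence $H$ first increases and then decreases there, either stage possibly being absent. Furthermore, by \eqref{e:tau},
\[
\frac{Q_k}{Q_n}\ge\prod_{i=k}^{n-1}\frac{i+1}i\cdot\frac{2i}{2i+1}\ge\prod_{i=k}^{n-1}\frac{i+1}i\cdot\frac{i+k}{i+k+1}=\frac{2n}{n+k},
\]
so that $H(r-1)=(n+k)Q_k/(2nQ_n)\ge1$. The subset of $[0,r-1]$ on which $H\ge1$ is therefore an interval ending at $r-1$. Thus $Z$ increases before this interval and does not increase on it. It follows that $Z\ge\min\{Z(0),Z(r-1)\}=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tails}]
In this proof let $a=\Omega/\mu_1$ and $b=\Omega\mu_2$, which agrees with \eqref{e:ab} when $\Omega=\Omega^*$. For later use, assume at first only that $a\le r$ and $b\ge r+1$. Put
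\begin{equation}\label{e:yz}
y=\lceil a/p\rceil-1,\qquad z=\lfloor b/p\rfloor\ge r+1,
\end{equation}
so that $yp<a$ and $(z+1)p>b$. Then $c(p)=P[y\le N\le z-1]$, and consequently
\begin{gather}
c(p)-[\gamma(r,b)-\gamma(r,a)]=A-B,\label{e:AB}\\
A=\gamma(r,a)-F(y-1,p),\qquad B=\gamma(r,b)-F(z-1,p).\notag
\end{gather}
If $y\le r$, then $A=\gamma(r,a)$. If $y>r$, Lemma~\ref{l:gain} and the monotonicity of $F$ in $p$ give
\begin{equation}\label{e:A}
A\ge\min\Bigl\{r-a,\frac{r-a+1}2\Bigr\}f_1,\qquad f_1=f\Bigl(y,\frac ay\Bigr).
\end{equation}
In both cases $A\ge0$. Similarly, $B\le\gamma(r,b)-F(z-1,b/(z+1))$. Lemma~\ref{l:one}(ii), with $n=z$, then yields
\begin{equation}\label{e:B}
B<f_2,\qquad f_2=f\Bigl(z,\frac b{z+1}\Bigr).
\end{equation}
If $b\ge r+3$, Lemma~\ref{l:one}(iii) with $n=z-1$ gives $B<0$, and the proposition follows from \eqref{e:AB}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
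If $b/(r+1)<p<1$, then $p(N+1)>b$ always, and so $c(p)=0$. This proves necessity.

Assume now that $\beta\ge1$. In view of Proposition~\ref{p:tails}, it may be supposed that $\beta<3$. By \eqref{e:AB} and \eqref{e:B}, it suffices to prove that $A\ge f_2$. Put $j=z-r\ge1$ and $t=\beta-1$. Then $0\le t<j$, because $z+1>b$. From \eqref{e:fQ} and \eqref{e:Q},
\begin{equation}\label{e:f2}
f_2=\Phi\,\frac{Q(j,j-t)}{zQ_{z+1}}\le\frac{\Phi Q_j}{zQ_{z+1}}\exp\Bigl(-\frac{t^2}{2j-t}\Bigr).
\end{equation}
Three cases are distinguished.

\medskip
\emph{Case 1: $y\le r$.} Let $\lambda=zQ_{z+1}/Q_j$. The substitution $x=ae^{-v}$, followed by Jensen's inequality for the density $\lambda e^{-\lambda v}$, gives
\[
A=\gamma(r,a)=\Phi\int_0^\infty\exp\bigl(-rv+a(1-e^{-v})\bigr)\dd v\ge\frac\Phi\lambda\exp\Bigl(1-\frac r\lambda+\frac a{\lambda+1}\Bigr).
\]
Lemma~\ref{l:ab} implies that $a>r-1-t$. Combining this with \eqref{e:f2} and minimizing over $t$,
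\[
\log\frac A{f_2}\ge\frac{\lambda^2-r}{\lambda(\lambda+1)}-\frac t{\lambda+1}+\frac{t^2}{2j}\ge\frac{\lambda^2-r}{\lambda(\lambda+1)}-\frac j{2(\lambda+1)^2}.
\]
It remains to verify that
\begin{equation}\label{e:lambda}
(\lambda^2-r)(1+1/\lambda)\ge j/2.
\end{equation}
By \eqref{e:tau}, $\lambda^2=z^2\prod_{i=j}^z\tau_i^{-2}>jz^2/(z+1)>j(z-1)$. For $j\ge2$ this is at least $r+j$, and \eqref{e:lambda} holds. For $j=1$, using the exact value $\tau_1=e/2$ in the product,
\[
\lambda^2>\frac8{e^2}\,\frac{(r+1)^2}{r+2}>1.08\Bigl(r+\frac1{r+2}\Bigr).
\]
Hence $\lambda^2-r>0.08(r+2)+1.08/(r+2)-0.16\ge2\sqrt{0.0864}-0.16>0.4$, which proves \eqref{e:lambda} if $\lambda\le4$. If $\lambda>4$, then $\lambda^2-r>\lambda^2(1-1/1.08)>1$, and \eqref{e:lambda} holds again.

\medskip
In the two remaining cases $y>r$. Put $k=y-r+1\ge2$ and $\delta=z-y=j-k+1$. By \eqref{e:yz}, $z+1>My$. Together with Lemma~\ref{l:ab}, this gives
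\begin{equation}\label{e:delta}
\delta+1>(M-1)y>2\beta.
\end{equation}
In particular $\delta\ge2$, since $\delta$ is an integer, and $j-k>2t$. Also, by \eqref{e:fQ} and Lemma~\ref{l:Q},
\begin{equation}\label{e:f1}
f_1=\Phi\,\frac{Q(k-1,k-1+\alpha)}{yQ_y},\qquad zQ_{z+1}\ge\frac{zQ_{z-1}}{\tau_{z-1}^2}>(z-1)Q_{z-1}\ge yQ_y.
\end{equation}

\medskip
\emph{Case 2: $y>r$ and $\alpha\le1$.} Here $A\ge\alpha f_1$ by \eqref{e:A}, and $Q(k-1,k-1+\alpha)\ge Q(k-1,k)=Q_k$. Since $(\tau_i)$ decreases and $k\le y$, comparison of two products of $\delta-1$ factors shows that
\[
\frac{Q_k}{Q_j}=\prod_{i=k}^{j-1}\tau_i\ge\prod_{i=y}^{z-2}\tau_i=\frac{Q_y}{Q_{z-1}}.
\]
From \eqref{e:f2}, \eqref{e:f1}, $\delta\ge2$ and \eqref{e:delta}, it follows that
\[
\frac{f_1}{f_2}\ge\frac{zQ_{z+1}}{yQ_{z-1}}>\frac{z-1}y=1+\frac{\delta-1}y\ge1+\frac{\delta+1}{3y}>\frac{M+2}3.
\]
By Lemma~\ref{l:ab} the last term exceeds $\beta/\alpha\ge1/\alpha$. Thus $A>f_2$.

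\medskip
\emph{Case 3: $y>r$ and $\alpha>1$.} Let $s=\alpha-1$, so that $0<s<t<2$. By \eqref{e:A}, $A\ge(1+s/2)f_1\ge(1+s/k)f_1$. Since $(1+s/k)Q(k-1,k+s)=Q(k,k+s)$, relations \eqref{e:Q}, \eqref{e:f2} and \eqref{e:f1} give
\[
\log\frac A{f_2}\ge\log\frac{Q_k}{Q_j}-\Bigl(\frac{s^2}{2k+s}-\frac{s^2}{2j-s}\Bigr).
\]
By \eqref{e:tau} and the convexity of $1/i$,
\[
\log\frac{Q_k}{Q_j}\ge\sum_{i=k+1}^j\frac1{2i}\ge\frac{j-k}{j+k+1}.
\]
On the other hand, as $s<2$,
\[
\frac{s^2}{2k+s}-\frac{s^2}{2j-s}=\frac{s^2}{2k+s}\cdot\frac{2(j-k-s)}{2j-s}\le\frac s{k+1}\cdot\frac{j-k}j.
\]
Therefore $A\ge f_2$ provided that $s/j+s/(k+1)\le1$. This holds because $j>2+2s>3s$ and $k+1\ge3>3s/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The first assertion combines Theorems~\ref{t:seq} and~\ref{t:main}. For the second, note that
\begin{equation}\label{e:cstar}
c^*=r\int_a^bQ(r,x)\frac{\mathrm dx}x\le LQ_r.
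\end{equation}
If \eqref{e:cond} fails, then $L<2\beta<2$ by Lemma~\ref{l:ab}, and so $c^*<2Q_r$. The sequence $(Q_r)$ decreases, with $2Q_1=2/e<0.74$ and $2Q_3=9/e^3<0.45$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nr}]
In both limits $\log M\to0$, and Lemma~\ref{l:ab} shows that $\alpha,\beta\to\ell/2$, where $\ell=0$ if $r$ is fixed. The integral in \eqref{e:cstar} then gives $c^*\sim LQ_r$. In particular, $c^*$ is of exact order $\sqrt r\log M$ and tends to $0$. If $r\to\infty$, then $c^*\sim L/\sqrt{2\pi r}$. Next, along any sequence with $r(1-p)\to\infty$ and $np-r$ bounded, one has $n-r=n(1-p)+O(1)\to\infty$. The first identity in \eqref{e:fQ} and Stirling's formula then yield
\begin{equation}\label{e:local}
f(n,p)\sim\frac p{\sqrt{2\pi r(1-p)}}.
\end{equation}

\emph{Upper bound.} Fix an integer $j>\ell$ and numbers $\ell/j<p_1<p_2<1$. Let $\Delta=(c^*)^{1/4}/\log M$, and let $I$ be the set of integers $n\ge r$ in $[r/p_2-\Delta,\,r/p_1+\Delta]$. For $p\in[p_1,p_2]$, Chebyshev's inequality gives
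\[
P[N\notin I]\le\frac r{p_1^2\Delta^2}=O\bigl((c^*)^{3/2}\bigr).
\]
Consider any $g$, and say that $n$ covers $p$ if $g(n)/\mu_1\le p\le g(n)\mu_2$. The set covered by each $n$ has measure at most $\log M$ with respect to $\mathrm dp/p$. Moreover,
\[
\limsup|I|\log M\le\ell\Bigl(\frac1{p_1}-\frac1{p_2}\Bigr)<j\log\frac{p_2}{p_1}.
\]
Eventually, then, for every $g$ there is $p\in[p_1,p_2]$ that is covered by at most $j-1$ elements of $I$. For this $p$,
\[
c(p)\le(j-1)\max_nf(n,p)+o(c^*),
\]
uniformly in $g$. If $\ell<1$, which includes the case of fixed $r$, the choice $j=1$ gives $c^{\mathrm{nr}}/c^*\to0$. Suppose that $\ell\ge1$. The maximum of $f(\cdot,p)$ is attained at $n=\lfloor(r-1)/p\rfloor+1$, where \eqref{e:local} applies. Hence
\[
\limsup\frac{c^{\mathrm{nr}}}{c^*}\le\frac{(j-1)p_2}{\ell\sqrt{1-p_2}}.
\]
Letting $p_2\downarrow\ell/j$ and taking the infimum over $j$ gives the bound $\kappa(\ell)$.

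\emph{Lower bound.} Let $\ell>1$, and use the estimator $\Omega^*/N$, for which $c(p)=P[a/p\le N\le b/p]$. It suffices to show that $\liminf c(p)/c^*\ge\kappa(\ell)$ when $p$ varies arbitrarily with $r$. Passing to a subsequence, assume that $r(1-p)\to\nu\in[0,\infty]$.

If $\nu<\infty$, then $N-r$ converges in law to a Poisson variable with mean $\nu$, and the end-points of $[a/p-r,\,b/p-r]$ tend to $\nu\mp\ell/2$. As $\ell>1$, this interval eventually contains an integer nearest to $\nu$, which has positive probability under the limit law. So $c(p)$ stays away from $0$, whereas $c^*\to0$.

If $\nu=\infty$, put $j=\lfloor L/p\rfloor+1$. The interval $[a/p,b/p]$ contains at least $j-1$ integers, and $p>L/j$. By \eqref{e:local},
\[
\frac{c(p)}{c^*}\ge(1+o(1))\frac{(j-1)p}{L\sqrt{1-p}}\ge(1+o(1))\frac{j-1}{\sqrt{j(j-L)}}\ge(1+o(1))\kappa(L).
\]
Finally $\kappa(L)\to\kappa(\ell)$, because $\kappa(L)^{-2}=\sup_{j\ge2}j(j-L)/(j-1)^2$ is a Lipschitz function of $L\ge1$.

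The last assertion of the theorem follows from the upper bound. A sequence of counterexamples with $r\to\infty$ would have a subsequence along which $L\to\ell\le2-\varepsilon$, and for such $\ell$ one has $\kappa(\ell)<1$.
\end{proof}

\end{document}
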